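\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\SO}{\operatorname{SO}(3)}
\DeclareMathOperator{\cof}{cof}

\title{Symmetry and symmetry breaking for positively curved non-Euclidean plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a thin elastic disc with a rotationally symmetric target metric of positive Gauss curvature. In the bending regime its shape minimizes the Willmore functional among isometric immersions. We show that minimizers need be neither axisymmetric nor unique, however small the total curvature is. The energy of the surface of revolution can exceed the minimum by an arbitrarily large factor. On the other hand, the surface of revolution is the only minimizer if the curvature of its meridians is at most three times its other principal curvature. The factor three cannot be replaced by six. We obtain the same results for the plate model with Monge-Amp\`ere constraint.
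\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the shape of a thin elastic disc which has grown or shrunk in a radially symmetric way. Such a disc carries a target metric $g$ which is in general not flat; see \cite{ESK} for the mechanical theory. In the experiments of \cite{KES}, discs with positive Gauss curvature became surfaces of revolution, whereas discs with negative curvature became wavy. Shape selection for negative curvature is studied in \cite{GV}, and a continuous family of ground states of a negatively curved disc is examined in \cite{Roback}. For positive curvature a loss of symmetry is reported in \cite{ZMS}. There it occurs once the total curvature exceeds $4\pi$, when the surface of revolution ceases to exist.

The variational theory of such plates was derived from three dimensional elasticity in \cite{LP,KS}, building on \cite{FJM}. For a homogeneous isotropic material the limiting energy is, up to an additive and a multiplicative constant, the Willmore functional
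\begin{equation}\label{eq:W}
\W(u)=\int_D H_u^2\,dA_g,\qquad u\in W^{2,2}(D;\R^3),\quad (\nabla u)^T\nabla u=g.
\end{equation}
Here $D$ is the unit disc and $H_u$ is the sum of the principal curvatures. No boundary conditions are imposed. For almost flat metrics one obtains instead (see \cite{LOP,LMaP}) the functional
\begin{equation}\label{eq:I}
\mathcal I(v)=\int_D|\nabla^2v|^2\,dx,\qquad v\in W^{2,2}(D),\quad \det\nabla^2v=f.
\end{equation}

We ask whether minimizers are unique and symmetric when $g$ is rotationally symmetric and positively curved, or when $f$ is radial and positive. For \eqref{eq:I}, Lewicka, Ochoa and Pakzad \cite{LOP} proved that they are, provided $f$ is nonincreasing. Guerra, Koch and Lindberg \cite{GKL} studied planar maps with prescribed Jacobian. They applied the isoperimetric inequality on every circle to show that the radial map is minimal when $|f|$ does not exceed its averages over concentric discs. This argument applies to $\nabla v$ as well. They also found symmetry breaking, but among maps which are not required to be gradients. For \eqref{eq:W} the case of constant curvature is elementary, and stationary points are studied in \cite{Hornung}. As far as we know, the general question has remained open for both functionals.

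We answer it in the negative, and we prove symmetry in a much larger range than was known. The relevant quantity is the ratio $\Lambda$ of the principal curvatures of the surface of revolution. By Theorem \ref{tm:sym} this surface is the unique minimizer if $\Lambda\le3$. The conditions of \cite{LOP,GKL} lie in the range $\Lambda\le1$. By Theorem \ref{tm:break} the surface of revolution can be unstable when $\Lambda\le 6$, and for large $\Lambda$ it need not be minimal even up to a constant factor. We do not determine the best constant between $3$ and $6$.

The lower bound combines the argument of \cite{GKL} with a second isoperimetric inequality, which concerns the rotation of a competitor relative to the surface of revolution. The upper bounds use the matching of infinitesimal isometries from \cite{LMoP} and the Cauchy-Kovalevskaya theorem. Their mechanism is simple. Curvature concentrated near the edge forces a sharp bend across the edge. Rolling up the interior increases the curvature along the edge, and by Gauss' equation this softens the bend.

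Sections \ref{sec:geo} and \ref{sec:main} contain the setting and the main results. The lower bound is proved in Section \ref{sec:lower}, and the competitors are constructed in Section \ref{sec:upper}. Section \ref{sec:MA} treats the functional \eqref{eq:I}. The results quoted from the literature are stated in the appendix.

\subsection*{Notation}

We write $\T=\R/2\pi\Z$ and use the coordinates $x=e^t(\cos\theta,\sin\theta)$, with $t\le0$ and $\theta\in\T$, on $\overline D\setminus\{0\}$. A dot denotes the derivative of a function of $t$, and $\av{F}$ is the mean value of $F$ with respect to $\theta$. Double integrals without limits are taken over $(-\infty,0)\times\T$ with respect to $dt\,d\theta$.

\section{Geometric preliminaries}\label{sec:geo}

Every rotationally symmetric metric on $\overline D$ is isometric to a radial multiple of the Euclidean one, so we only consider such metrics.

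\begin{definition}[admissible metric]
A metric $g=\lambda^2|dx|^2$, with $\lambda\in C^\infty(\overline D)$ positive and radial, is admissible if its Gauss curvature $K$ is positive on $\overline D$ and $\int_DK\,dA_g<4\pi$.
\end{definition}

With $\rho=e^t\lambda$ we have $g=\rho^2(dt^2+d\theta^2)$. Set
$$
c=\dot\rho/\rho,\qquad k=\rho^2K=-\dot c .
$$
Then $c\to1$ as $t\to-\infty$, and the total curvature equals $2\pi(1-c(0))$. Hence $-1<c<1$, and we can define
$$
s=\sqrt{1-c^2},\qquad \Lambda=k/s^2 .
$$
These functions satisfy
\begin{equation}\label{eq:s}
\frac{d}{dt}s^2=2ck,\qquad\text{that is,}\qquad \dot s=c\Lambda s.
\end{equation}
Near the origin $s/|x|$ is a smooth positive function of $x$, and $\Lambda=1+O(e^{2t})$. The surface of revolution
$$
u_0=\Big(\rho\cos\theta,\ \rho\sin\theta,\ \int_{-\infty}^t\rho s\Big)
$$
is therefore a smooth isometric embedding of $(\overline D,g)$. Its principal curvatures are $s/\rho$ along the parallels and $\Lambda s/\rho$ along the meridians.

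\subsection{The moving frame}

Let $u\in C^\infty(D;\R^3)$ be an isometric immersion of $g$. Set $E_1=\dd_tu/\rho$, $E_2=\dd_\theta u/\rho$ and $n=E_1\times E_2$. We write the second fundamental form as
\begin{equation}\label{eq:II}
\rho\,(p\,dt^2+2b\,dt\,d\theta+a\,d\theta^2),
\end{equation}
and we call $(a,b,p)$ the coefficients of $u$. Then $H_u=(a+p)/\rho$ and
\begin{equation}\label{eq:frame}
\dd_tE_1=pn,\qquad \dd_tE_2=bn,\qquad \dd_\theta E_1=cE_2+bn,\qquad \dd_\theta E_2=-cE_1+an.
\end{equation}
The Gauss-Codazzi equations read
\begin{equation}\label{eq:GC}
ap-b^2=k,\qquad \dd_ta=\dd_\theta b+cp,\qquad \dd_tb=\dd_\theta p-cb.
\end{equation}
The coefficients of $u_0$ are $(s,0,\Lambda s)$. From \eqref{eq:s} and \eqref{eq:GC} we obtain
\begin{equation}\label{eq:q}
\dd_t(a^2-s^2)=2a\,\dd_\theta b+2cb^2 .
\end{equation}
Since $k>0$, the function $a$ has no zeros. After a reflection of $\R^3$ we may and will assume that $a>0$.

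We call two immersions equivalent if they differ by an isometry of $\R^3$. By Bonnet's theorem this holds precisely if their coefficients agree. We call $u$ axisymmetric if $u\circ\mathcal R$ is equivalent to $u$ for every rotation $\mathcal R$ of $D$. This means that its coefficients do not depend on $\theta$.

\begin{lemma}\label{lm:axi}
Every axisymmetric isometric immersion $u\in C^\infty(D;\R^3)$ is equivalent to $u_0$.
\end{lemma}

\begin{proof}
We have $a,b,s=O(e^t)$ as $t\to-\infty$. The last equation in \eqref{eq:GC} says that $\rho b$ is constant, so $b=0$. By \eqref{eq:q} the function $a^2-s^2$ is then constant, so $a=s$. Finally $p=k/a=\Lambda s$.
\end{proof}

\section{Variational framework and main results}\label{sec:main}

Let $g$ be admissible, and denote by $\A_g$ the set of its $W^{2,2}$ isometric immersions into $\R^3$. By Proposition \ref{P:reg}, every $u\in\A_g$ is smooth in the open disc. So Section \ref{sec:geo} applies, the coefficients of $u$ belong to $L^2(dt\,d\theta)$, and
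$$
\W(u)=\iint(a+p)^2 .
$$
The squared norm of the second fundamental form is $H_u^2-2K$. Hence minimizing sequences with zero mean are bounded in $W^{2,2}$. The set $\A_g$ is weakly sequentially closed, and $\W(u)=\int|\Delta_gu|^2\,dA_g$ is weakly lower semicontinuous. Thus $\W$ attains its minimum on $\A_g$.

We can now state our results.

\begin{theorem}[symmetry]\label{tm:sym}
Let $g$ be admissible.
\begin{enumerate}[(i)]
\item If $t<0$ and $\Lambda(t)\le3$, then every $u\in\A_g$ satisfies
$$
\av{|H_u(t,\cdot)|}\ge H_{u_0}(t).
$$
\item If $\Lambda\le3$ everywhere, then $u_0$ minimizes $\W$ on $\A_g$, and every minimizer is equivalent to $u_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[symmetry breaking]\label{tm:break}
Let $\e\in(0,1)$.
\begin{enumerate}[(i)]
\item \textit{(instability).} There is an admissible metric with total curvature less than $\e$, with $K$ radially nondecreasing and with $\Lambda\le6$, such that every $C^2(\overline D)$-neighbourhood of $u_0$ contains some $u\in\A_g$ with $\W(u)<\W(u_0)$.
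\item \textit{(energy gap).} There is an admissible metric with total curvature less than $\e$ such that
$$
\min_{\A_g}\W\le\e\,\W(u_0).
$$
\end{enumerate}
In both cases no minimizer is axisymmetric, and there are uncountably many pairwise inequivalent minimizers.
\end{theorem}

The last assertion follows from (i) and (ii). Indeed, a minimizer $u$ is not equivalent to $u_0$, so by Lemma \ref{lm:axi} it is not axisymmetric. The rotations which preserve its coefficients form a proper closed subgroup of $\T$, hence a finite one. And all the maps $u\circ\mathcal R$ are minimizers.

\begin{remark}
By \eqref{eq:s} we have $s^2=\int_{-\infty}^tK\,d(\rho^2)$. If $K$ is nonincreasing, an integration by parts gives $\Lambda\le1$. If the total curvature is at most $2\pi$, then $\rho$ is increasing, so $\Lambda$ is the quotient of $K$ and a weighted average of $K$. In that case Theorem \ref{tm:sym} applies whenever $\max K\le3\min K$.
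\end{remark}

\begin{remark}
Part (i) of Theorem \ref{tm:sym} holds circle by circle. By Jensen's inequality, if $\Lambda\le3$ then $u_0$ also minimizes $\int\Phi(|x|,|H_u|)\,dA_g$ for every continuous $\Phi\ge0$ which is convex and nondecreasing in its second argument. This includes plates whose thickness depends on the radius.
\end{remark}

\section{Isoperimetric inequalities and lower bound}\label{sec:lower}

The angular velocity $\Omega$ of a path $R$ in $\SO$ is defined by $R'y=R(\Omega\times y)$ for all $y\in\R^3$. The length of the path is $\int|\Omega|$. A noncontractible loop has length at least $2\pi$, because its lift to the unit quaternions has half the speed and joins two antipodal points.

The next lemma is a form of the isoperimetric inequality for closed spherical curves which need not be simple, cf. \cite{Weiner}. We include a short proof.

\begin{lemma}\label{lm:iso}
Let $R:\T\to\SO$ be a smooth noncontractible loop with angular velocity $\Omega$. Then for every unit vector $e$ and every $j\in\Z$,
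$$
\av{|\Omega\times e|}^2+\big(\av{\Omega\cdot e}-2j\big)^2\ge1 .
$$
\end{lemma}

\begin{proof}
Let $\delta>0$. Set $\ell(\theta)=\int_0^\theta(|\Omega\times e|+\delta)$ and
$$
\nu=\frac{2\pi(\av{\Omega\cdot e}-2j)}{\ell(2\pi)},\qquad \phi(\theta)=\int_0^\theta\Omega\cdot e\ -\nu\,\ell(\theta).
$$
Then $\phi(0)=0$ and $\phi(2\pi)=4\pi j$. Denote by $S(\phi)$ the rotation about $e$ by the angle $\phi$. The loop $S(-\phi)$ is contractible, so $RS(-\phi)$ is a noncontractible loop. Its angular velocity is $S(\phi)\Omega-\phi'e$. This vector has component $\nu\ell'$ along $e$, and its part orthogonal to $e$ has norm $|\Omega\times e|\le\ell'$. Hence
$$
4\pi^2\le(1+\nu^2)\,\ell(2\pi)^2=\ell(2\pi)^2+4\pi^2\big(\av{\Omega\cdot e}-2j\big)^2 .
$$
The claim follows as $\delta\to0$.
\end{proof}

For $u\in\A_g$ and fixed $t<0$ we introduce the functions $\xi=a/s>0$ and $\eta=b/s$ of $\theta$, and the numbers
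\begin{equation}\label{eq:mML}
m=\av{\xi}-1,\qquad M=\av{\sqrt{\xi^2+\eta^2}},\qquad L=\av{\sqrt{(\xi-1)^2+\eta^2}}.
\end{equation}
By Gauss' equation,
\begin{equation}\label{eq:h}
\frac{a+p}{s}=\frac{\xi^2+\eta^2+\Lambda}{\xi}=:h .
\end{equation}

\begin{proposition}\label{P:two}
We have
\begin{equation}\label{eq:two}
M\ge1\qquad\text{and}\qquad L^2\ge2m .
\end{equation}
\end{proposition}

\begin{proof}
Let $R(t,\cdot)$ be the loop with columns $E_1,E_2,n$. By \eqref{eq:frame} its angular velocity is $\Omega=(a,-b,c)$. Since $u$ is smooth at the origin, $R(t,\cdot)$ converges uniformly, as $t\to-\infty$, to one full turn about the normal at the origin. So $R(t,\cdot)$ is noncontractible for every $t$.

Lemma \ref{lm:iso} with $e=(0,0,1)$ and $j=0$ gives $s^2M^2+c^2\ge1$, that is, $M\ge1$.

Next take $e=(s,0,c)$ and $j=1$. Then $\Omega-e=s(\xi-1,-\eta,0)$ and $\av{(\Omega-e)\cdot e}=s^2m$. The lemma gives
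$$
\av{|\Omega\times e|}^2+(s^2m-1)^2\ge1 .
$$
The planar vector $\big(|\Omega\times e|,(\Omega-e)\cdot e\big)$ has norm $|\Omega-e|$. Hence by Jensen's inequality
$$
\av{|\Omega\times e|}^2+(s^2m)^2\le\av{|\Omega-e|}^2=s^2L^2 .
$$
The last two inequalities imply $s^2L^2\ge2s^2m$.
\end{proof}

\begin{lemma}\label{lm:elem}
Let $0<\Lambda\le3$, and let $\xi,\eta\in L^1(\T)$ with $\xi>0$. Define $m,M,L,h$ by \eqref{eq:mML} and \eqref{eq:h}, and assume \eqref{eq:two}. Then $\av{h}\ge1+\Lambda$. In case of equality, one of the following is true:
\begin{enumerate}[(a)]
\item $\xi=1$ and $\eta=0$ almost everywhere;
\item $\Lambda=3$, the functions $\xi$ and $|\eta|$ are constant, and $L^2=2m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\ge0$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\av{F^2/\xi}\ge\av{F}^2/\av{\xi},
\end{equation}
with equality only if $F/\xi$ is constant.

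Assume first that $\Lambda\le1$. We apply \eqref{eq:CS} with $F=\sqrt{\xi^2+\eta^2}$ and with $F=1$, and we use $\av{\xi}\le M$. This yields
$$
\av{h}\ge\frac{M^2+\Lambda}{\av{\xi}}\ge\frac{M^2+\Lambda}{M}=1+\Lambda+\frac{(M-1)(M-\Lambda)}{M}\ge1+\Lambda .
$$
Equality forces $\xi$ to be constant and $\av{\xi}=M=1$, which is (a).

Now let $1<\Lambda\le3$. We write
$$
h-1-\Lambda=\frac{(\xi-1)^2+\eta^2}{\xi}+(\Lambda-1)\Big(\frac1\xi-1\Big)
$$
and apply \eqref{eq:CS} with $F=\sqrt{(\xi-1)^2+\eta^2}$ and with $F=1$. We find
$$
\av{h}-1-\Lambda\ge\frac{L^2-(\Lambda-1)m}{1+m}.
$$
The right-hand side is nonnegative, because $L^2\ge\max\{2m,0\}$. In case of equality, $\xi$ and $|\eta|$ are constant and $L^2=(\Lambda-1)m$. If $L=0$ we obtain (a). Otherwise $m>0$, and $L^2\ge2m$ implies $\Lambda=3$, so we obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sym}]
We have $H_u=sh/\rho$ and $H_{u_0}=s(1+\Lambda)/\rho$. So (i) follows from Proposition \ref{P:two} and Lemma \ref{lm:elem}. If $\Lambda\le3$ everywhere, then
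$$
\W(u)=2\pi\int_{-\infty}^0s^2\av{h^2}dt\ge2\pi\int_{-\infty}^0s^2\av{h}^2dt\ge2\pi\int_{-\infty}^0s^2(1+\Lambda)^2\,dt=\W(u_0).
$$
If equality holds, then by continuity $\av{h}=1+\Lambda$ for all $t<0$. Since $\eta$ is continuous, both alternatives in Lemma \ref{lm:elem} imply that $\xi$ and $\eta$ do not depend on $\theta$. So $u$ is axisymmetric, and Lemma \ref{lm:axi} completes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we prove Theorem \ref{tm:break}.

\subsection{Instability}

We begin with an exact formula for the excess energy. Define the bounded functions
$$
\zeta(t)=\int_t^0(\Lambda^2-1),\qquad \mu=1+\Lambda-c\,\zeta .
$$

\begin{lemma}\label{lm:id}
Let $u\in\A_g$ have the coefficients $(s+\hat a,\ \hat b,\ \Lambda s+\hat p)$. Then
$$
\W(u)-\W(u_0)=\iint(\hat a+\hat p)^2+2\mu\,(\hat b^2-\hat a\hat p).
$$
\end{lemma}

\begin{proof}
Set $G=s(\hat p+\Lambda\hat a)$. Gauss' equation says that $G=\hat b^2-\hat a\hat p$. Averaging the second equation in \eqref{eq:GC} gives $\frac{d}{dt}\av{\hat a}=c\av{\hat p}$. Together with \eqref{eq:s} this implies
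\begin{equation}\label{eq:G}
\frac{d}{dt}\big(s\av{\hat a}\big)=c\av{G}.
\end{equation}
Expanding the square, we have
$$
\W(u)-\W(u_0)=\iint(\hat a+\hat p)^2+2(1+\Lambda)s(\hat a+\hat p),
$$
and $(1+\Lambda)s(\hat a+\hat p)=(1+\Lambda)G+\dot\zeta s\hat a$. By \eqref{eq:G}, an integration by parts gives $\iint\dot\zeta s\hat a=-\iint c\zeta G$. There are no boundary terms, because $\zeta(0)=0$, while $s\av{\hat a}$ is bounded and tends to zero as $t\to-\infty$.
\end{proof}

\begin{remark}
We have $G=s(p+\Lambda a)-2\Lambda s^2\ge2s\sqrt{\Lambda ap}-2\Lambda s^2\ge0$. So if $\mu>0$, then $u_0$ is the unique minimizer up to equivalence, whatever the size of $\Lambda$. Instability is caused by the region where $\mu$ is negative.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tm:break} (i)]
\textit{The metric.} Fix a smooth nondecreasing function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=6$ on $[0,\infty)$. For $T>0$ and $\delta\in(0,1)$ define $\Lambda(t)=\chi(t+T)$, and define $\varphi\in(0,\pi/2)$ and $\rho$ by
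$$
\tan\frac{\varphi(t)}2=\delta\exp\Big(-\int_t^0\Lambda\Big),\qquad \rho(t)=\exp\Big(-\int_t^0\cos\varphi\Big).
$$
Then $c=\cos\varphi$, $s=\sin\varphi$ and $-\dot c=\Lambda s^2$, so $\Lambda$ has the same meaning as before. We have $K=\Lambda(s/\rho)^2$ and $\frac{d}{dt}\log(s/\rho)=c(\Lambda-1)\ge0$. Hence $K$ is positive and nondecreasing. For $t\le-T-1$ the metric is that of a round sphere in stereographic coordinates, so it is smooth at the origin. Its total curvature is $4\pi\delta^2/(1+\delta^2)$.

\textit{An infinitesimal bending.} Let $(\alpha,\beta)$ solve
\begin{equation}\label{eq:ode}
\dot\alpha=2\beta-c\Lambda\alpha,\qquad \dot\beta=2\Lambda\alpha-c\beta,\qquad \alpha(-T-1)=\beta(-T-1)=1 .
\end{equation}
The functions
$$
a_1=\alpha\cos2\theta,\qquad b_1=\beta\sin2\theta,\qquad p_1=-\Lambda\alpha\cos2\theta
$$
satisfy the last two equations in \eqref{eq:GC}, as well as $p_1+\Lambda a_1=0$. Let $B$ be the quadratic form \eqref{eq:II} with these coefficients. For $t\le-T-1$ we have
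\begin{equation}\label{eq:core}
\alpha=\beta=\exp\Big(-\int_t^{-T-1}(2-c)\Big)\le e^{t+T+1},
\end{equation}
which is a constant multiple of $e^{2t}/\rho$. In this region $B$ is therefore a constant multiple of $dx_2^2-dx_1^2$. So $B$ is smooth on $\overline D$.

Let $E_1,E_2,n$ be the frame of $u_0$, and consider the $\R^3$-valued form
$$
(b_1E_1-p_1E_2)\,dt+(a_1E_1-b_1E_2)\,d\theta .
$$
It is smooth on $\overline D$, since it arises from $B$ by raising an index and rotating by a right angle. By \eqref{eq:frame} and the three equations for $(a_1,b_1,p_1)$ it is closed, so it equals $dY$ for some smooth $Y$. Moreover,
$$
\dd_\theta Y\times\dd_tu_0=\rho b_1n=\dd_tY\times\dd_\theta u_0 .
$$
Hence $Y\times du_0=dV$ for some $V\in C^\infty(\overline D;\R^3)$, and $V$ is an infinitesimal bending of $u_0$. The first variation of the second fundamental form in the direction $V$ has the components $n\cdot(\dd_iY\times\dd_ju_0)$, so it equals $B$.

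Proposition \ref{P:match} yields isometric immersions $u_\tau=u_0+\tau V+O(\tau^2)$ in $C^2(\overline D)$. By Lemma \ref{lm:id},
\begin{equation}\label{eq:Q}
\W(u_\tau)-\W(u_0)=\pi\tau^2Q+O(\tau^3),\qquad Q=\int_{-\infty}^0(\Lambda-1)^2\alpha^2+2\mu(\beta^2+\Lambda\alpha^2)\,dt .
\end{equation}

\textit{The sign of $Q$.} Fix $T$ and let $\delta\to0$. Then $c\to1$ uniformly. By \eqref{eq:core} and dominated convergence, $Q$ converges to the number $Q_T$ obtained by setting $c=1$ in \eqref{eq:ode} and in the definition of $\mu$. It suffices to show that $Q_T<0$ for some $T$.

So let $c=1$. On $[-T,0]$ we have $\mu=7+35t$ and
$$
(\alpha,\beta)=C_1e^{2(t+T)}(1,4)+C_2e^{-9(t+T)}(2,-3),
$$
where $C_1$ and $C_2$ do not depend on $T$. The off-diagonal coefficients in \eqref{eq:ode} are positive, so $\alpha$ and $\beta$ remain positive. Hence $11C_1=3\alpha(-T)+2\beta(-T)>0$. The interval $(-\infty,-T)$ contributes $O(1+T)$ to $Q_T$. We conclude that
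$$
\lim_{T\to\infty}\frac{Q_T}{C_1^2e^{4T}}=\int_{-\infty}^0e^{4t}\big(25+44(7+35t)\big)\,dt=\frac{333}{4}-\frac{1540}{16}=-13 .
$$
The claim follows by choosing first $T$ large and then $\delta$ small.
\end{proof}

\subsection{Energy gap}

We now concentrate curvature in a thin collar. The Cauchy problem for \eqref{eq:GC} is elliptic, and $k$ is large in the collar. Nevertheless, analytic data can be continued across it.

\begin{lemma}\label{lm:collar}
Let $a_*>0$ and $b_*$ be real analytic functions on $\T$, and let $C_0>0$. There exist $w_0,C>0$ with the following property. Let $0<w\le w_0$, and let $c,k,s$ be smooth functions on $[0,w]$ with
$$
0\le c\le1,\qquad 0\le k\le C_0/w,\qquad \frac{d}{dt}s^2=2ck .
$$
Then \eqref{eq:GC} has a smooth solution on $[0,w]\times\T$ with $a>0$ and with $(a,b)=(a_*,b_*)$ at $t=0$, such that
$$
|b|\le C,\qquad |a^2-\bar a^2|\le C\sqrt w,\qquad\text{where }\bar a^2=a_*^2+s^2-s(0)^2 .
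$$
\end{lemma}

\begin{proof}
We set $p=(b^2+k)/a$, $t=w\sigma$ and $\tilde k=wk$. In view of \eqref{eq:q}, we must solve
$$
\dd_\sigma(a^2-\bar a^2)=2w(a\,\dd_\theta b+cb^2),\qquad
\dd_\sigma b=\tilde k\,\dd_\theta\frac1a+w\Big(\dd_\theta\frac{b^2}a-cb\Big)
$$
for $\sigma\in[0,1]$. Define $\bar b=b_*+\int_0^\sigma\tilde k\,\dd_\theta(1/\bar a)$, and introduce the unknown $U=(U_1,U_2)$ by
$$
a=\sqrt{\bar a^2+\sqrt w\,U_1},\qquad b=\bar b+U_2 .
$$
The problem becomes $U=0$ at $\sigma=0$ and
\begin{align*}
\dd_\sigma U_1&=2\sqrt w\,(a\,\dd_\theta b+cb^2),\\
\dd_\sigma U_2&=-\sqrt w\,\tilde k\,\dd_\theta\frac{U_1}{a\bar a(a+\bar a)}+w\Big(\dd_\theta\frac{b^2}a-cb\Big).
\end{align*}

Choose $r,\kappa>0$ such that, on the strip $|\operatorname{Im}\theta|<2r$, the functions $a_*$ and $b_*$ are bounded and holomorphic and $\operatorname{Re}a_*^2\ge2\kappa$. Note that $0\le s^2-s(0)^2\le2C_0$. Hence on $|\operatorname{Im}\theta|<r$ the functions $\bar a$ and $\bar b$ are holomorphic, and they and their first $\theta$-derivatives are bounded independently of $w,c,k,s$. If $|U|<\kappa$ and $w\le1$, then $a$ and $\bar a$ have real parts at least $\sqrt\kappa$.

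In the variable $\tau=\sqrt w\,\sigma\in[0,\sqrt w]$, the system is thus of the form considered in Proposition \ref{P:CK}, with uniform bounds. For small $w$ it has a smooth solution with $|U|<\kappa$ on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:break} (ii)]
\textit{The metric.} Let $0<\delta\le1/2$. Set $\gamma(\sigma)=\delta^2e^{1-1/\sigma}$ for $\sigma>0$ and $\gamma(\sigma)=0$ for $\sigma\le0$. We work on the disc $\{t\le w\}$, which is a dilation of $\overline D$. Define
$$
c(t)=\frac{1-\delta^2e^{2t}}{1+\delta^2e^{2t}}-\gamma(t/w),\qquad \dot\rho=c\rho,\qquad \rho(0)=\frac{2\delta}{1+\delta^2}.
$$
The region $\{t\le0\}$ is a cap of the unit sphere of radius $2\arctan\delta<\pi/2$. For small $w$ we have $c>0$ and $k=-\dot c>0$, and the total curvature is at most $8\pi\delta^2$. We fix $\delta$ so that this is less than $\e$. Write $c_0=c(0)\ge3/5$. As $w\to0$,
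\begin{equation}\label{eq:lim}
wk(w\sigma)\to\gamma'(\sigma),\qquad s(w\sigma)^2-s(0)^2\to\gamma(\sigma)\big(2c_0-\gamma(\sigma)\big),
\end{equation}
uniformly for $\sigma\in[0,1]$. For $u_0$ we have $a+p\ge k/s\ge k$. Therefore
\begin{equation}\label{eq:low}
\liminf_{w\to0}w\,\W(u_0)\ge2\pi\int_0^1(\gamma')^2\,d\sigma>0 .
\end{equation}

\textit{Rolling up the cap.} Let $y_1$ and $y_2$ be latitude and longitude on the unit sphere, both vanishing at the centre of the cap. For $N>1$ the map
$$
u^N=\Big(\frac{\cos y_1\cos Ny_2}{N},\ \frac{\cos y_1\sin Ny_2}{N},\ \int_0^{y_1}\sqrt{1-N^{-2}\sin^2y}\ dy\Big)
$$
is a real analytic isometric immersion of a neighbourhood of the closed cap. For a suitable orientation, its principal curvature in the direction of $y_2$ is $\sqrt{N^2-\sin^2y_1}/\cos y_1\ge N$, and the other one is positive. Denote by $a_N>0$ and $b_N$ its first two coefficients on the circle $\{t=0\}$. This circle is tangent to the direction of $y_1$ at only finitely many points. At all other points $a_N\to\infty$ as $N\to\infty$.

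\textit{The competitor.} Fix $N$, and apply Lemma \ref{lm:collar} with $(a_*,b_*)=(a_N,b_N)$. For small $w$ this extends the coefficients of $u^N$ from $\{t\le0\}$ to $\{t\le w\}$. The extension is smooth across $t=0$, because \eqref{eq:GC} determines all $t$-derivatives there from $a_N$ and $b_N$. By Bonnet's theorem it defines a smooth isometric immersion $u^{N,w}$ of the closed disc.

The energy of $u^{N,w}$ on $\{t\le0\}$ does not depend on $w$. In the collar $a$, $1/a$ and $b$ are bounded uniformly in $w$, and $p=(b^2+k)/a$. So Lemma \ref{lm:collar} and \eqref{eq:lim} give
\begin{equation}\label{eq:up}
\lim_{w\to0}w\,\W(u^{N,w})=\int_0^1\int_\T\frac{(\gamma')^2}{a_N^2+\gamma(2c_0-\gamma)}\,d\theta\,d\sigma .
\end{equation}
The integrand is dominated by the bounded function $2(\gamma')^2/\gamma$. Hence the right-hand side tends to zero as $N\to\infty$. Comparing \eqref{eq:up} with \eqref{eq:low}, we obtain the claim by choosing first $N$ large and then $w$ small.
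\end{proof}

\section{Monge-Amp\`ere constraint}\label{sec:MA}

We turn to the functional \eqref{eq:I}. Let $f\in L^1(D)$ be radial and bounded below by a positive constant. Denote by $\A_f$ the set of $v\in W^{2,2}(D)$ with $\det\nabla^2v=f$ almost everywhere. On this set
$$
\mathcal I(v)=\int_D(\Delta v)^2-2\int_Df .
$$
In this section we put
$$
\rho=e^t,\qquad c=1,\qquad k=\rho^2f,\qquad s^2=\frac1\pi\int_{\{|x|<\rho\}}f,\qquad \Lambda=k/s^2 .
$$
So $\Lambda$ is the quotient of $f$ and its average over $\{|x|<\rho\}$, and \eqref{eq:s} remains true. Let $e_r,e_\theta$ be the polar frame, and define the radial solution $v_0$ by $\nabla v_0=s\,e_r$.

\begin{theorem}\label{tm:MA}
\begin{enumerate}[(i)]
\item \textit{(symmetry).} If $\A_f\ne\emptyset$ and $\Lambda\le3$ almost everywhere, then $v_0$ minimizes $\mathcal I$ on $\A_f$. It is the only minimizer, up to sign and addition of affine functions.
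\item \textit{(instability).} There is a positive, radial and radially nondecreasing $f\in C^\infty(\overline D)$ with $\Lambda\le6$ for which $v_0$ is not a local minimizer in $C^2(\overline D)$.
\item \textit{(energy gap).} For every $\e>0$ there is a positive radial $f\in C^\infty(\overline D)$ with $\inf_{\A_f}\mathcal I\le\e\,\mathcal I(v_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $v\in\A_f$ define $a,b,p$ by $\dd_t\nabla v=p\,e_r+b\,e_\theta$ and $\dd_\theta\nabla v=b\,e_r+a\,e_\theta$. Then $\nabla^2v$ is the form \eqref{eq:II}, the equations \eqref{eq:GC} hold in the sense of distributions, and $\int(\Delta v)^2=\iint(a+p)^2$. Conversely, a smooth quadratic form on $\overline D$ whose coefficients satisfy the last two equations in \eqref{eq:GC} is a Hessian. By Proposition \ref{P:reg} we may assume that $v$ is convex, so that $a>0$ almost everywhere.

(i) We use the notation \eqref{eq:mML} and \eqref{eq:h}. For almost every $t$, the curve $\theta\mapsto\nabla v$ belongs to $W^{1,2}(\T)$ and encloses the signed area $\int_{\{|x|<\rho\}}f=\pi s^2$. Its length is $2\pi sM$. The curve $\theta\mapsto\nabla v-s\,e_r$ has length $2\pi sL$, and it encloses the signed area
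$$
\pi s^2-s\int_\T\det(e_r,\dd_\theta\nabla v)\,d\theta+\pi s^2=-2\pi s^2m .
$$
The planar isoperimetric inequality, applied to these two curves, gives \eqref{eq:two}. By Lemma \ref{lm:elem} we have $\av{\Delta v}\ge\Delta v_0$ for almost every $t$. Since $v_0$ is convex, it follows that $v_0\in\A_f$ and $\mathcal I(v)\ge\mathcal I(v_0)$.

Suppose that equality holds. Then one of the alternatives in Lemma \ref{lm:elem} is true for almost every $t$. In case (b) the second curve has constant speed and negative area, and it realizes equality in the isoperimetric inequality. So it is a circle, traversed once, clockwise and uniformly. But then $\xi-1=L\cos(2\theta+\theta_0)$ for some $\theta_0$, which is not constant. Hence (a) holds for almost every $t$, and $\nabla^2v=\nabla^2v_0$.

(ii) Take $\Lambda(t)=\chi(t+T)$ as in Section \ref{sec:upper}, and set $s=\exp(-\int_t^0\Lambda)$ and $f=\Lambda s^2/\rho^2$. Then $f$ is nondecreasing, and it is constant near the origin. The form $B$ defined by \eqref{eq:ode} with $c=1$ equals $\nabla^2V$ for a smooth function $V$, and $\cof\nabla^2v_0:\nabla^2V=0$. The operator $\cof\nabla^2v_0:\nabla^2$ is uniformly elliptic, so its Dirichlet problem is uniquely solvable in H\"older spaces. By the implicit function theorem, for small $\tau$ the problem
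$$
\det\nabla^2v_\tau=f\ \text{ in }D,\qquad v_\tau=v_0+\tau V\ \text{ on }\dd D
$$
has a solution with $v_\tau=v_0+\tau V+O(\tau^2)$ in $C^2(\overline D)$. The proof of Lemma \ref{lm:id} only uses the equations \eqref{eq:s} and \eqref{eq:GC}. So, as in \eqref{eq:Q},
$$
\mathcal I(v_\tau)-\mathcal I(v_0)=\pi\tau^2Q_T+O(\tau^3),
$$
and we have seen that $Q_T<0$ for large $T$.

(iii) Let $\gamma$ be as in Section \ref{sec:upper}, with $\delta=1/2$. On $\{t\le w\}$ define $f$ by $s^2=e^{2t}+\gamma(t/w)$, that is, $k=e^{2t}+\gamma'(t/w)/(2w)$. On $\{t\le0\}$ we have $f=1$, and there we take the solution $\frac12(Nx_1^2+x_2^2/N)$. On the unit circle it satisfies $a=a_N=N\sin^2\theta+N^{-1}\cos^2\theta$. By Lemma \ref{lm:collar} it extends to a smooth solution $v^{N,w}$ on $\{t\le w\}$. As in \eqref{eq:up}, we find
$$
\lim_{w\to0}w\,\mathcal I(v^{N,w})=\frac14\int_0^1\int_\T\frac{(\gamma')^2}{a_N^2+\gamma}\,d\theta\,d\sigma,\qquad
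\lim_{w\to0}w\,\mathcal I(v_0)=\frac\pi2\int_0^1\frac{(\gamma')^2}{1+\gamma}\,d\sigma .
$$
The first limit tends to zero as $N\to\infty$. Rescaling to the unit disc does not change the quotient of the two energies.
\end{proof}

\appendix

\section{Auxiliary results}

Part (i) of the following proposition is proved in \cite{HV}. Part (ii) goes back to unpublished work of \v Sver\'ak; a proof is given in \cite{LMaP}.

\begin{proposition}\label{P:reg}
\begin{enumerate}[(i)]
\item Let $g$ be a smooth Riemannian metric on $\overline D$ with positive Gauss curvature. Then every $W^{2,2}$ isometric immersion of $(D,g)$ into $\R^3$ is smooth in $D$.
\item Let $v\in W^{2,2}(D)$, and assume that $\det\nabla^2v$ is bounded below by a positive constant. Then $v$ or $-v$ is convex.
\end{enumerate}
\end{proposition}

The next statement is the smooth case of the matching property in \cite{LMoP}. Recall that $V$ is an infinitesimal bending of $u_0$ if $\dd_iu_0\cdot\dd_jV+\dd_ju_0\cdot\dd_iV=0$ for $i,j=1,2$.

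\begin{proposition}\label{P:match}
Let $u_0:\overline D\to\R^3$ be a smooth embedding whose Gauss curvature is positive on $\overline D$, and let $V\in C^\infty(\overline D;\R^3)$ be an infinitesimal bending of $u_0$. Then for small $\tau>0$ there exist maps $z_\tau$, uniformly bounded in $C^2(\overline D;\R^3)$, such that $u_0+\tau V+\tau^2z_\tau$ induces the same metric as $u_0$.
\end{proposition}

Finally, we used the following special case of the abstract Cauchy-Kovalevskaya theorem \cite{Nirenberg,Nishida}. Smoothness in $\tau$ follows by differentiating the equation.

\begin{proposition}\label{P:CK}
For all $r,\kappa,C>0$ there exists $\tau_*>0$ with the following property. Let $0<\tau_0\le\tau_*$, and let $F_0$ and $F_1$ be smooth maps from
$$
[0,\tau_0]\times\{|\operatorname{Im}\theta|<r\}\times\{U\in\mathbb C^2:|U|<\kappa\}
$$
into $\mathbb C^2$ and $\mathbb C^{2\times2}$, respectively. Assume that they are bounded by $C$, holomorphic in $(\theta,U)$, $2\pi$-periodic in $\theta$, and real for real arguments. Then the problem
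$$
\dd_\tau U=F_1(\tau,\theta,U)\,\dd_\theta U+F_0(\tau,\theta,U),\qquad U(0,\cdot)=0
$$
has a smooth real solution on $[0,\tau_0]\times\T$ with $|U|<\kappa$.
\end{proposition}

\end{document}
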